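\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title{Tensor rank criteria for birational B\'ezier maps\\ in every dimension and degree}
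\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bus\'e and Maz\'on proved that, for four classes of control nets, a trilinear map $(\PP^1)^3\dashrightarrow\PP^3$ is birational of the expected type exactly when a rescaling of its weight tensor has rank one. We extend this criterion to every dimension $n$ and every degree. We assume only that affinely independent indices carry independent control points, which holds for every dominant tensor-product map on a general parameter box. We prove that the weights giving a map of topological degree at most $k$ form a variety of dimension at most $n+k$, and this bound is sharp. Hence the birational weights form finitely many orbits under reparametrization. In particular, a multilinear map is birational if and only if one of finitely many rescalings of its weight tensor has rank one. One rescaling does not always suffice: $2^{\lfloor n/3\rfloor}$ of them can be needed for nets arbitrarily close to the cube. For trilinear nets with twelve distinct boundary lines we show, with no genericity assumption, that two always suffice, and we determine the nets that need two for real weights.
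\end{abstract}

\section{Introduction}

A rational B\'ezier map is specified by control points and weights. In geometric design the control points are dictated by the shape to be modeled, while the weights can be adjusted with some freedom. One use of this freedom is to make the map birational, so that preimages are given by a formula. This leads to the problem studied here: for a fixed control net, describe all the weights that make the map birational.

\subsection{Previous work}

Sederberg and Zheng solved the problem for bilinear maps \cite{SZ}. Planar maps of bidegree $(1,d)$ and quadratic planar maps were treated in \cite{SGW,WWLN}. In dimension three, Bus\'e, Gonz\'alez-Maz\'on and Schicho classified the trilinear birational maps \cite{BGS}. Their parametric line congruences were recently classified over $\R$ in \cite{JMS}.

The closest work is that of Bus\'e and Maz\'on \cite{BM}. They show that a general trilinear birational map has a net in one of four classes, called hexahedral, pyramidal, scaffold and tripod. For each class they construct numbers $\Delta_{ijk}$ from the net and prove that the map is birational, with an inverse of prescribed degrees, if and only if the tensor $(w_{ijk}/\Delta_{ijk})$ has rank one. Their proofs rest on the classification in \cite{BGS}. We know of no such classification for higher dimensions or arbitrary degrees.

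We degenerate the weights instead, using several known tools. The expansion of the Jacobian in Lemma~\ref{lem:dominant} is the one used by Craciun, Garc\'ia-Puente and Sottile to study injectivity \cite{CGS}. Degenerations of patches along regular subdivisions appear in \cite{CGS,GSZ}, and lifting solutions from the cells of a subdivision is the basis of the polyhedral homotopy \cite{HS}. For the particular net $\bP_a=(1,a)$, birationality is the property of rational linear precision \cite{GRS}. The dependence of the degree on the weights for that net is studied in algebraic statistics; see \cite{TW,AOW}.

\subsection{Toric and multilinear rational maps}

Let $\cA\subset\Z^n$ be a finite set whose convex hull $Q$ has dimension $n$. A \emph{net} is a family $\bP=(\bP_a)_{a\in\cA}$ of nonzero vectors in $\C^{n+1}$. A \emph{weight} is an element of
\[
\cW=\{w\in\C^{\cA}: w_a\neq0\text{ for every vertex $a$ of }Q\}.
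\]
These data define a toric patch \cite{K}, that is, a rational map
\begin{equation}\label{eq:map}
\phi_w:(\C^*)^n\dashrightarrow\PP^n,\qquad x\mapsto \ff(x)=\sum_{a\in\cA}w_a\,\bP_a\,x^a .
\end{equation}
Tensor-product B\'ezier maps correspond to $\cA=\prod_i\{0,\dots,d_i\}$, after setting $x_i=s_i/(1-s_i)$ and absorbing the binomial coefficients into the weights. \emph{Multilinear} maps $(\PP^1)^n\dashrightarrow\PP^n$ correspond to $\cA=\{0,1\}^n$.

Two weights are \emph{equivalent} if $w'_a=\gamma\,\alpha^a w_a$ for some $\gamma\in\C^*$ and $\alpha\in(\C^*)^n$. The two maps then differ by a reparametrization. In the multilinear case, equivalence means that the tensor $(w'_a/w_a)$ has rank one. We call $w$ \emph{birational} if $\phi_w$ is, and we write $N(\bP)$ for the number of equivalence classes of birational weights.

\begin{definition}
A net is \emph{faithful} if $\bP_{a_0},\dots,\bP_{a_n}$ are linearly independent whenever $a_0,\dots,a_n\in\cA$ are affinely independent.
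\end{definition}

\subsection{Motivation and organization}

The criterion of \cite{BM} raises three questions.

\begin{question}\label{q1}
Is birationality governed by rank-one conditions in every dimension and degree?
\end{question}

\begin{question}\label{q2}
Is a single tensor always enough, as it is for the four classes of \cite{BM}?
\end{question}

\begin{question}\label{q3}
How do the birational weights behave when the net is deformed?
\end{question}

In \S\ref{sec:prelim} we show that faithful nets are the general case and prove a degeneration lemma. In \S\ref{sec:general} we answer Question~\ref{q1} affirmatively: $N(\bP)$ is finite for every faithful net (Theorem~\ref{thm:main}). This is the case $k=1$ of a sharp bound on the dimension of the set of weights of degree at most $k$ (Theorem~\ref{thm:dim}).

The answer to Question~\ref{q2} is negative. In \S\ref{sec:trilinear} we prove that $N(\bP)\le2$ for every trilinear net with twelve distinct boundary lines. For real nets and weights, two tensors are needed exactly for one new class of nets, which we call \emph{twisted} (Theorem~\ref{thm:tri}). In \S\ref{sec:deform} we answer Question~\ref{q3} (Theorem~\ref{thm:finite}) and show that $N(\bP)$ can grow exponentially with $n$.

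Unlike \cite{BM}, our general criterion does not come with closed formulas for the rescalings. We also leave open whether one tensor suffices for a \emph{general} multilinear birational map when $n\geq4$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Faithful nets}

Faithfulness is an open condition, and it holds for the net $\bP_a=(1,a)$. The next result shows that it excludes no dominant tensor-product map, as long as the parameter box may be chosen.

\begin{proposition}\label{prop:generic}
Let $\ff:\C^n\to\C^{n+1}$ be polynomial of multidegree at most $(d_1,\dots,d_n)$, with all $d_i\geq1$, and put $J=\det(\ff,\partial_1\ff,\dots,\partial_n\ff)$. If $J(p)\ne0$, then the B\'ezier net of $\ff$ on the box $p+[0,\eps]^n$ is faithful for all small $\eps>0$.
\end{proposition}

\begin{proof}
The Bernstein coefficient of $\ff(p+\eps s)$ with index $a$ is
\[
\ff(p)+\eps\sum_i \frac{a_i}{d_i}\,\partial_i\ff(p)+O(\eps^2).
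\]
So the determinant of $n+1$ of these coefficients is $\eps^nJ(p)\,\delta/(d_1\cdots d_n)+O(\eps^{n+1})$, where $\delta$ is the determinant of the corresponding vectors $(1,a)$.
\end{proof}

The estimate is uniform on compact sets. Hence a patch whose Jacobian does not vanish on its closed domain splits into finitely many pieces with faithful nets. Moreover, each irreducible component of the space of birational maps of a given multidegree is invariant under $\mathrm{PGL}_2^n$. Its general member therefore has a faithful net.

\subsection{Dominance and degree}

A point $x$ is \emph{regular} for $\phi_w$ if $\phi_w$ is defined and is a local biholomorphism at $x$. The \emph{degree} $\deg\phi_w$ of a dominant map is the number of preimages of a general point. By the inverse function theorem, it is also the largest number of regular points in a fiber.

\begin{lemma}\label{lem:dominant}
Let $\bP$ be faithful and let $w\in\C^\cA$ have a support that affinely spans $\R^n$. Then \eqref{eq:map} is dominant.
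\end{lemma}

\begin{proof}
By the Cauchy--Binet formula,
\[
\det(\ff,x_1\partial_1\ff,\dots,x_n\partial_n\ff)=\sum_{|S|=n+1}\det(\bP_a)_{a\in S}\,\det\big((1,a)\big)_{a\in S}\prod_{a\in S}w_ax^a .
\]
The nonzero terms are indexed by the affine bases $S$ contained in the support of $w$. Choose a linear function $\xi$ on $\R^n$ that is injective on $\cA$. A matroid whose elements have distinct weights has a unique basis of maximal weight. So exactly one such $S$ maximizes $\xi(\sum_{a\in S}a)$, and its monomial does not cancel.
\end{proof}

Let $\cF$ be the set of faithful nets, which is a smooth affine variety. The pairs $(\bP,w)\in\cF\times\cW$ for which some fiber has $k+1$ regular points form a constructible set. This set is open in the Euclidean topology, hence Zariski open. Therefore
\begin{equation}\label{eq:closed}
\{(\bP,w)\in\cF\times\cW:\deg\phi_w\le k\}\quad\text{is Zariski closed.}
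\end{equation}

\subsection{Degenerations of the weights}

Let $\nu:\cA\to\R\cup\{\infty\}$ be finite at the vertices of $Q$. We write $\hat\nu$ for the largest convex function on $Q$ with $\hat\nu\le\nu$ on $\cA$. It is piecewise affine, and its maximal domains of linearity are the \emph{cells} of $\nu$. Every vertex $a$ of a cell lies in $\cA$ and satisfies $\hat\nu(a)=\nu(a)$.

\begin{lemma}\label{lem:cells}
Let $\bP(\eps)$ be a holomorphic germ of nets with $\bP(0)$ faithful. Let $w(\eps)$ be a meromorphic germ with $w(\eps)\in\cW$ for $\eps\neq0$. If $\nu(a)=\ord_\eps w_a$ has $m$ cells, then the map defined by $\bP(\eps)$ and $w(\eps)$ has degree at least $m$ for all small $\eps\ne0$.
\end{lemma}

\begin{proof}
On a cell $C$, write $\hat\nu(a)=\mu_C+\langle\xi_C,a\rangle$. Distinct cells have distinct slopes $\xi_C$. After replacing $\eps$ by a power, all $\mu_C$ and $\xi_C$ are integral. The expression
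\[
\eps^{-\mu_C}\,\ff(\eps^{-\xi_C}x)=\sum_a \eps^{-\mu_C-\langle\xi_C,a\rangle}\,w_a(\eps)\,\bP_a(\eps)\,x^a
\]
is holomorphic in $\eps$. At $\eps=0$ it defines a map $\phi_C$ with net $\bP(0)$, whose weights are nonzero at the vertices of $C$. By Lemma~\ref{lem:dominant}, $\phi_C$ is dominant.

Choose $y\in\PP^n$ that has a regular preimage $x_C\in(\C^*)^n$ under every $\phi_C$. By the implicit function theorem, $x_C$ extends to a holomorphic germ $x_C(\eps)$ such that $\eps^{-\xi_C}x_C(\eps)$ is a regular preimage of $y$ for small $\eps\ne0$. These $m$ points are distinct, because their vectors of orders $-\xi_C$ are distinct.
\end{proof}

\section{Birational maps of arbitrary dimension and degree}\label{sec:general}

\subsection{Weights of bounded degree}

By Lemma~\ref{lem:cells}, a family of weights of small degree has only degenerations with few cells. We now show that a family of large dimension has a degeneration with many cells.

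\begin{theorem}\label{thm:dim}
Let $\bP$ be faithful and let $k\ge1$. Then
\[
\dim\{w\in\cW:\deg\phi_w\le k\}\le n+k .
\]
\end{theorem}

\begin{proof}
Let $Z$ be an irreducible component of this set, and put $D=\dim Z$. Note that $Z$ is invariant under multiplication by scalars.

We first choose heights. Consider a polyhedral subdivision of $Q$ with vertices in $\cA$ and $m$ cells. The continuous functions that are affine on each cell form a vector space of dimension at most $n+m$. Indeed, the cells can be ordered so that each one after the first meets an earlier one in codimension one. The first cell contributes $n+1$ parameters, and each later cell contributes at most one.

There are finitely many such subdivisions. Also, the condition $\hat\omega=\omega$ on $\cA$ holds on an open cone containing the function $a\mapsto|a|^2$. We can therefore choose $\omega\in\Z^\cA$ such that:
\begin{enumerate}
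\item[(a)] $\hat\omega=\omega$ on $\cA$;
\item[(b)] a continuous function that is affine on the cells of a subdivision with $m$ cells agrees with $\omega$ at no more than $n+m$ points of $\cA$.
\end{enumerate}
Condition (b) only removes finitely many proper linear subspaces.

Next we choose an arc in $Z$. The variety
\[
\mathcal Z=\{(\tau,z)\in\C^*\times\C^\cA:(\tau^{\omega_a}z_a)_{a}\in Z\}
\]
is irreducible of dimension $D+1$. Since $Z$ is invariant under scalars, the closure of $\mathcal Z$ in $\C\times\C^\cA$ contains $\C^*\times\{0\}$, and hence the origin. The section of this closure by $\tau=0$ is therefore nonempty and has dimension $D$. So it contains a point $(0,z)$ for which the set $S=\{a:z_a\ne0\}$ has at least $D$ elements.

Take a holomorphic arc $(\eps^e,z(\eps))$, with $e\geq1$, that passes through this point and lies in $\mathcal Z$ for $\eps\neq0$. Then $w_a(\eps)=\eps^{e\omega_a}z_a(\eps)$ is an arc in $Z$. Its orders $\nu(a)$ satisfy $\nu\ge e\omega$ on $\cA$, with equality on $S$.

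By (a), every $a\in S$ satisfies
\[
e\omega_a=e\hat\omega(a)\le\hat\nu(a)\le\nu(a)=e\omega_a .
\]
Thus $\hat\nu/e$ agrees with $\omega$ on $S$. If $\nu$ has $m$ cells, then (b) gives $D\le|S|\le n+m$. Lemma~\ref{lem:cells} gives $m\le k$.
\end{proof}

\begin{remark}
The bound is attained for all $n$ and $k$. Take $\cA=\{0,\dots,k\}\times\{0,1\}^{n-1}$ and $\bP_a=(1,a)$. The weights $w_a=c_{a_1}\alpha_2^{a_2}\cdots\alpha_n^{a_n}$ form a family of dimension $n+k$. For each of them, $\phi_w$ is the product of a univariate map of degree at most $k$ and $n-1$ M\"obius maps.
\end{remark}

\subsection{Birational weights and tensor rank criterion}

\begin{theorem}\label{thm:main}
Let $\bP$ be faithful. Then $N=N(\bP)$ is finite. That is, there are $\Delta^{(1)},\dots,\Delta^{(N)}\in\cW$, depending only on $\bP$, such that $\phi_w$ is birational if and only if
\[
w_a=\gamma\,\alpha^a\,\Delta^{(j)}_a\qquad(a\in\cA)
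\]
for some $j$, some $\gamma\in\C^*$ and some $\alpha\in(\C^*)^n$.
\end{theorem}

\begin{proof}
By \eqref{eq:closed}, the birational weights form a closed subset of $\cW$. It is invariant under the connected group $(\C^*)^{n+1}$ that defines equivalence, and hence so is each of its irreducible components. Every orbit has dimension $n+1$, because the vertices of $Q$ affinely span $\R^n$. By Theorem~\ref{thm:dim} with $k=1$, every orbit is dense in a component containing it. Two dense orbits meet, so each component is a single orbit.
\end{proof}

\begin{corollary}\label{cor:multi}
Let $\bP$ be a faithful multilinear net in any dimension $n$. Then $\phi_w$ is birational if and only if one of the finitely many $2\times\dots\times2$ tensors
\[
W^{(j)}=\big(w_a/\Delta^{(j)}_a\big)_{a\in\{0,1\}^n},\qquad 1\le j\le N(\bP),
\]
has rank one. Up to scalars, the birational weights form a disjoint union of $N(\bP)$ copies of $(\PP^1\setminus\{0,\infty\})^n$.
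\end{corollary}

The case $N(\bP)=0$ is allowed. Some hypothesis on the net is necessary: if two adjacent control points of a planar quadrilateral coincide and the net still spans the plane, then every weight is birational.

\section{Trilinear birational maps}\label{sec:trilinear}

For trilinear maps we determine the best bound on $N(\bP)$, and we do not need faithfulness. We use homogeneous coordinates on $(\PP^1)^3$ and write
\[
\ff=\sum_{0\le i,j,k\le1}w_{ijk}\,\bP_{ijk}\,s_it_ju_k .
\]
Throughout this section the net is \emph{nondegenerate}: adjacent control points are distinct, and the twelve edges span twelve distinct lines. This is the second half of \cite[Property~2.3]{BM}.

An \emph{$s$-slice} is a surface on which $(s_0:s_1)$ is constant. The \emph{$s$-faces} are the two slices $s_0s_1=0$, and an \emph{$s$-edge} joins $\bP_{0jk}$ to $\bP_{1jk}$. We use the same terms for $t$ and $u$. When $w$ and $w'$ are two birational weights, we write $\phi,\phi'$ for their maps and put $\rho_{ijk}=w'_{ijk}/w_{ijk}$.

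\subsection{Planar faces and linear parameters}

We begin with the bilinear criterion of \cite{SZ}.

\begin{lemma}\label{lem:bilinear}
Let $p_{jk}$, $0\le j,k\le1$, be four distinct points spanning $\PP^2$, with linear relation $\sum c_{jk}p_{jk}=0$. The map $\sum w_{jk}p_{jk}t_ju_k$ is birational if and only if it has a base point, if and only if $(c_{jk}/w_{jk})$ has rank one. In that case:
\begin{enumerate}
\item the ratio of any two birational weights has rank one;
\item two opposite edges pass through their common point at the same parameter value.
\end{enumerate}
\end{lemma}

\begin{proof}
The map is the projection of the Segre quadric from the point $(c_{jk}/w_{jk})$. It has degree one if this point is on the quadric, and degree two otherwise. Suppose that $c_{jk}/w_{jk}=\beta_j\gamma_k$. No entry vanishes, since otherwise the relation would involve at most two points. This gives (1). For (2), rewrite the relation as $\beta_0\sum_k\gamma_kw_{0k}p_{0k}=-\beta_1\sum_k\gamma_kw_{1k}p_{1k}$.
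\end{proof}

Suppose that $\phi$ is birational and that a face spans a plane $\Pi$. The local ring of $(\PP^1)^3$ along the face dominates the local ring of $\PP^3$ along $\Pi$. Both are discrete valuation rings of the same field, so they are equal. Hence the face maps birationally onto $\Pi$, and no other face spans $\Pi$. In particular, Lemma~\ref{lem:bilinear} applies, and \emph{$\rho$ has rank one on every planar face}.

We call the parameter $s$ \emph{linear} for $\phi$ if the $s$-component of $\phi^{-1}$ is given by linear forms $(A_0:A_1)$. The general member of the pencil defining this component is the image of a general $s$-slice. So $s$ is linear exactly when a general $s$-slice maps into a plane. In that case $A_i(\ff)=s_ih$ for a bilinear form $h=\sum h_{jk}t_ju_k$. Comparing coefficients gives
\begin{equation}\label{eq:linear}
A_i(\bP_{1-i,j,k})=0,\qquad w_{ijk}\,A_i(\bP_{ijk})=h_{jk}.
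\end{equation}
Thus both $s$-faces are planar, and the net determines $A_0$ and $A_1$ up to scalars.

\begin{lemma}\label{lem:same}
If the same parameter is linear for $\phi$ and for $\phi'$, then $w$ and $w'$ are equivalent.
\end{lemma}

\begin{proof}
Let the parameter be $s$. By \eqref{eq:linear}, the quotient $\rho_{1jk}/\rho_{0jk}$ is constant on the set where $h_{jk}\neq0$. If $h_{jk}=0$, the corresponding $s$-edge is the line $A_0=A_1=0$, so this happens for at most one pair $(j,k)$. Both matrices $(\rho_{0jk})$ and $(\rho_{1jk})$ have rank one. Their entrywise quotient has rank one and three equal entries, so it is constant. Hence $\rho$ has rank one.
\end{proof}

\subsection{Twisted nets}

\begin{definition}
A net is \emph{twisted} if, after permuting the parameters and rescaling the vectors $\bP_{ijk}$, there is a basis $e_0,e_1,e_0',e_1'$ of $\C^4$ with
\begin{equation}\label{eq:twisted}
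\bP_{ijk}=e_i+m_{ij}\,\kappa_k\,e'_j ,
\end{equation}
where all $m_{ij}$ and $\kappa_k$ are nonzero, $\kappa_0\ne\kappa_1$, and $\det(m_{ij})\ne0$.
\end{definition}

A twisted net is nondegenerate. Its $s$- and $t$-faces are planar. Its $u$-faces are not planar, since $\det(m_{ij})\neq0$, and its $u$-edges $\langle e_i,e'_j\rangle$ are not concurrent. It therefore belongs to none of the four classes of \cite{BM}.

For the net \eqref{eq:twisted} and the weight $w=1$, the coordinates of $\ff$ are
\[
s_i\,(t_0+t_1)(u_0+u_1)\quad(i=0,1),\qquad t_j\,(m_{0j}s_0+m_{1j}s_1)(\kappa_0u_0+\kappa_1u_1)\quad(j=0,1).
\]
The first pair determines $s$, the second pair then determines $t$, and the ratio between the pairs determines $u$. So $w=1$ is birational. By symmetry, so is $w_{ijk}=1/m_{ij}$. These two weights are not equivalent.

\begin{proposition}\label{prop:twisted}
Suppose that $w$ and $w'$ are inequivalent, and that each of $\phi$ and $\phi'$ has a linear parameter. Then the net is twisted.
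\end{proposition}

\begin{proof}
By Lemma~\ref{lem:same}, we may assume that $s$ is linear for $\phi$ and $t$ is linear for $\phi'$. The $s$-faces and $t$-faces then span four distinct planes $\Sigma_i$ and $T_j$, and $\rho$ has rank one on each of these faces. It follows that $\rho_{ij1}/\rho_{ij0}$ is constant. Replacing $w'$ by an equivalent weight, we get $\rho_{ijk}=\rho_{ij}$, where the matrix $(\rho_{ij})$ has rank two. The $u$-edges are the lines $\Sigma_i\cap T_j$.

Suppose that the four planes have a common point $A$. By Lemma~\ref{lem:bilinear}(2), the four $u$-edges pass through $A$ at the same parameter value. Modulo $A$, we can therefore write
\[
\ff\equiv c(u)\sum p_{ij}s_it_j,\qquad \ff'\equiv c(u)\sum\rho_{ij}p_{ij}s_it_j,
\]
where $c$ is a linear form and the $p_{ij}$ are four distinct points of $\PP^2$. Both $\phi$ and $\phi'$ map a general $u$-line isomorphically onto a line through $A$, so both bilinear maps are birational. This contradicts Lemma~\ref{lem:bilinear}(1).

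Hence there is a basis with $\Sigma_i=\langle e_i,e_0',e_1'\rangle$ and $T_j=\langle e_0,e_1,e_j'\rangle$. We have $\ff=\sum s_it_j(\alpha_{ij}e_i+\beta_{ij}e'_j)$, where $\alpha_{ij}$ and $\beta_{ij}$ are independent linear forms in $u$. Apply \eqref{eq:linear} to $s$ and $\phi$, and then to $t$ and $\phi'$. After rescaling the basis, $\alpha_{ij}=\alpha_j$ does not depend on $i$, and $\rho_{ij}\beta_{ij}=\beta_i$ does not depend on $j$. Thus
\[
\ff=\sum s_it_j\,(\alpha_je_i+\rho_{ij}^{-1}\beta_ie_j'),\qquad \ff'=\sum s_it_j\,(\rho_{ij}\alpha_je_i+\beta_ie_j').
\]

A general $s$-slice is mapped by $\phi$ birationally onto a plane, through the three forms
\[
t_0\alpha_0+t_1\alpha_1,\quad t_0k_0,\quad t_1k_1,\qquad\text{where }k_j=\rho_{0j}^{-1}s_0\beta_0+\rho_{1j}^{-1}s_1\beta_1 .
\]
These forms must have a common zero. Suppose that $\beta_0$ and $\beta_1$ are independent. For general $s$, the forms $k_0$ and $k_1$ are then independent, and neither is proportional to $\alpha_0$ or $\alpha_1$. This leaves no common zero. So $\beta_0$ and $\beta_1$ are proportional to one form $\beta$. The same argument for $\phi'$ shows that $\alpha_0$ and $\alpha_1$ are proportional to one form $\alpha$.

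The forms $\alpha$ and $\beta$ are independent. None of their coefficients vanishes, because adjacent control points are distinct. Taking the coefficient of $u_k$ in $\ff$ gives \eqref{eq:twisted}, with $(m_{ij})$ obtained from $(\rho_{ij}^{-1})$ by rescaling rows and columns.
\end{proof}

\subsection{Maps without a linear parameter}

These are the maps of type $(2,2,2)$ in \cite{BGS}. We give a direct proof of the normal form that we need. For affine coordinates $x_1,x_2,x_3$ on the three factors, let $L=\langle1,x_1,x_2,x_3\rangle$ and
\[
q=x_1x_2+x_1x_3+x_2x_3 .
\]
Let $V$ be the span of the four components of $\ff$. We evaluate polynomials at points of the projective closure of $\C^3$ by homogenizing them.

\begin{lemma}\label{lem:normal}
Let $\phi$ be birational with no linear parameter. In suitable affine coordinates, there is a point $b\in\PP^3$ such that
\[
V=U\oplus\C g,\qquad U=\{\ell\in L:\ell(b)=0\},\qquad g\in q+L,\qquad g(b)=0 .
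\]
If $b$ is at infinity, then $b_1b_2b_3\ne0$. The slices $x_i=\infty$ are the only ones that map into lines, and for each $i$ at most one other $x_i$-slice maps into a plane. If $\ff$ is real, the coordinates and $b$ can be chosen real.
\end{lemma}

\begin{proof}
A curve of base points would meet every slice for some parameter. Those slices would map into planes, so the base locus is finite.

Two general members of $V$ meet in a curve that is irreducible and rational, because $\phi$ is birational. By Bertini's theorem, the two members meet transversally away from the base points. If they also met transversally at every base point, adjunction would make the curve smooth of genus one. So there is a base point at which the differentials of the elements of $V$ span a space of dimension at most one.

Place this point at $(\infty,\infty,\infty)$. Then $V=U\oplus\C g$, where $U\subset L$ has dimension three and $\deg g\le2$. If the monomial $x_1x_2$ were missing from $g$, every $x_3$-slice would map into a plane. So all three quadratic monomials occur, and after rescaling we have $g\in q+L$.

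Let $b$ be the common zero of $U$. The space $U$ defines the projection from $b$. On a general line through $b$, the map $\phi$ has degree two unless $g(b)=0$. Hence $g(b)=0$. If $b$ is at infinity and $b_3=0$, then $1,x_3\in U$, and $x_3$ is a linear parameter. So $b_1b_2b_3\neq0$ when $b$ is at infinity.

The coefficient of $x_3$ in any element of $V$ lies in $\langle1,x_1+x_2\rangle$, so the slice $x_3=\infty$ maps into a line. On $L\oplus\C q$, the restriction to $x_3=c$ has kernel $\C(x_3-c)$. The image of that slice therefore spans at least a plane, and it is planar only if $x_3-c\in U$. Two such values of $c$ would give $1,x_3\in U$, which we have excluded. Finally, the point placed at infinity is unique by what we have just shown, so it is real if $\ff$ is.
\end{proof}

No face maps into a line. So in these coordinates the vertices form a grid $I_1=I_2=I_3=0$ in $\C^3$, where $I_i$ is a monic quadratic polynomial in $x_i$. Put $p_i=I_i(b)$.

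\emph{At most one $p_i$ vanishes.} If $b$ is at infinity, then $p_i=b_i^2\ne0$. If $b$ is finite and two of the $p_i$ vanish, then the base point $b$ lies on the line through two adjacent vertices, and these two vertices have the same image.

We identify multilinear polynomials with functions on the grid. The value of $\ff$ at a vertex is $w_{ijk}\bP_{ijk}$ times a factor, and these factors form a tensor of rank one. Suppose that $\phi'$ also has no linear parameter. By an affine change in each of its normal coordinates, we can give it the same grid. After multiplying $\rho$ by a tensor of rank one, the corresponding spaces of functions satisfy
\begin{equation}\label{eq:lambda}
V'=\rho V=U'\oplus\C g',\qquad g'\in q(x_1/\lambda_1,x_2/\lambda_2,x_3/\lambda_3)+L
\end{equation}
for some $\lambda\in(\C^*)^3$, which is defined up to a scalar. Exchanging $\phi$ and $\phi'$ replaces each $\lambda_i$ by $1/\lambda_i$.

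\begin{proposition}\label{prop:tripod}
Suppose that $w$ and $w'$ are inequivalent, and that neither $\phi$ nor $\phi'$ has a linear parameter. Then $\lambda$ is proportional to $(1,\zeta,\zeta^2)$ for a primitive cube root of unity $\zeta$, and $(p_1:p_2:p_3)=(\lambda_1^2:\lambda_2^2:\lambda_3^2)$.
\end{proposition}

\begin{proof}
Since $\rho$ does not have rank one, it depends on at least two variables, say $x_3$ and $x_1$. Let $E\subset U$ and $E'\subset U'$ be the two-dimensional spaces of elements that do not involve $x_3$. Neither space has a common zero on the $2\times2$ grid in $(x_1,x_2)$, because at most one $p_i$ vanishes, and likewise for $\phi'$.

\smallskip
\emph{Step 1: there is a nonzero $\ell'\in E'$ such that $(x_1+x_2)\ell'\in E'$ and $\ell=\ell'/\rho\in U$. Moreover, $\rho U\ne U'$.}

Let $\theta\neq0$ be the coefficient of $x_3$ in $1/\rho$, viewed as a function on the $2\times2$ grid. Since $E'/\rho\subset V$, we have $\theta E'\subset\langle1,x_1+x_2\rangle$. Also $\theta E'\ne0$, so there are two cases.
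\begin{enumerate}
\item[(i)] $\dim\theta E'=2$. Choose $\ell',\ell''\in E'$ with $\theta\ell'=1$ and $\theta\ell''=x_1+x_2$. Then $(x_1+x_2)\ell'=\ell''$.
\item[(ii)] $\dim\theta E'=1$. Choose a nonzero $\ell'\in E'$ with $\theta\ell'=0$. A generator of $\theta E'$ annihilates $\ell'$, so it is not constant, and we may write it as $x_1+x_2-c$. Then $(x_1+x_2)\ell'=c\,\ell'$.
\end{enumerate}
An element of $V$ lies in $U$ exactly when its coefficient of $x_3$ is constant. In both cases $\theta\ell'$ is constant, while $\theta E'$ contains a nonconstant function. This proves Step 1.

\smallskip
\emph{Step 2: two relations.}

Write $\ell=c_0+c_1x_1+c_2x_2+c_3x_3$. It is not constant, since $\rho=\ell'/\ell$ depends on $x_3$. Choose $\ell_0\in U$ with $\rho\ell_0\notin U'$. On the grid we have $(\rho\ell_0)\,\ell=\ell_0\,\ell'$. Comparing the coefficients of $x_1x_2x_3$ and using \eqref{eq:lambda} gives
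\begin{equation}\label{eq:c1}
c_1\lambda_1+c_2\lambda_2+c_3\lambda_3=0 .
\end{equation}
By Step 1, the function $(x_1+x_2)\ell$ lies in $V$. Its multilinear representative is $(x_1+x_2)\ell-c_1I_1-c_2I_2$. The quadratic part of this polynomial is a multiple of $q$. Like every element of $V$, it vanishes at $b$ when homogenized to degree two. Hence
\begin{equation}\label{eq:c2}
c_3=c_1+c_2,\qquad c_1p_1+c_2p_2=0 .
\end{equation}
In particular $(c_1,c_2)\ne(0,0)$. Eliminating the $c_i$ from \eqref{eq:c1} and \eqref{eq:c2} gives
\begin{equation}\label{eq:B}
p_1(\lambda_2+\lambda_3)=p_2(\lambda_1+\lambda_3).
\end{equation}

Now apply Step 1 with $\phi$ and $\phi'$ exchanged. It gives a nonzero $\eta=d_0+d_1x_1+d_2x_2\in E$ with $(x_1/\lambda_1+x_2/\lambda_2)\eta\in E$. The coefficient of $x_1x_2$ in this product gives $d_1\lambda_1+d_2\lambda_2=0$. Evaluation at $b$, as above, gives $d_1p_1/\lambda_1+d_2p_2/\lambda_2=0$. If $\eta$ is not constant, it follows that
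\begin{equation}\label{eq:A}
p_1/\lambda_1^2=p_2/\lambda_2^2 .
\end{equation}
If $\eta$ is constant, then $b$ is at infinity and $b_1/\lambda_1+b_2/\lambda_2=0$. Since then $p_i=b_i^2$, relation \eqref{eq:A} holds again.

\smallskip
\emph{Step 3: the possible values of $\lambda$.}

Since $(p_1,p_2)\ne(0,0)$, relations \eqref{eq:B} and \eqref{eq:A} give
\[
0=\lambda_1^2(\lambda_2+\lambda_3)-\lambda_2^2(\lambda_1+\lambda_3)=(\lambda_1-\lambda_2)\,q(\lambda).
\]
Exchanging $\phi$ and $\phi'$ gives $(\lambda_1-\lambda_2)(\lambda_1+\lambda_2+\lambda_3)=0$. As $\rho$ also depends on $x_1$, these two identities and \eqref{eq:A} hold for the pair of indices $(2,3)$ as well.

If the $\lambda_i$ are not all equal, then $q(\lambda)=\lambda_1+\lambda_2+\lambda_3=0$. So the $\lambda_i$ are the three cube roots of one number, and the proposition follows.

\smallskip
\emph{Step 4: the $\lambda_i$ are not all equal.}

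Suppose that they are. By \eqref{eq:c1} and \eqref{eq:c2}, we get $c_3=0$. Thus $\theta\ell'=0$, and we are in case (ii). The product $(x_1+x_2-c)\,\ell'$ vanishes on the $2\times2$ grid, so each factor vanishes on one of its two diagonals.

Translate the coordinates so that the grid is centered at the origin. Then $x_1$ and $x_2$ take the same two values $\pm r$, and $\ell'$ is a multiple of $x_1-x_2$. So is $\ell$, which does not involve $x_3$ and has the same zeros on the grid. Hence $x_1-x_2\in U$, and $\rho$ is constant on the vertices with $x_1\ne x_2$. In the same way, $x_2-x_3\in U$, and $\rho$ is constant on the vertices with $x_2\ne x_3$. These two sets of vertices overlap. After scaling, $\rho=1$ except at $\pm v$, where $v=(r,r,r)$.

For $f\in V$, the function $(\rho-1)f$ lies in $V+V'$, so it has no term $x_1x_2x_3$. Its alternating sum over the grid therefore vanishes:
\[
(\rho(v)-1)f(v)=(\rho(-v)-1)f(-v)\qquad\text{for all }f\in V.
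\]
Since $\rho$ is not constant, this forces $\phi(v)=\phi(-v)$.

On the other hand, $b$ lies on the line $x_1=x_2=x_3$. It is a finite point $(\beta,\beta,\beta)$, because $q(1,1,1)\neq0$. On this line, $\phi$ is given by $x-\beta$ and $g(x,x,x)$, and the latter has degree two and vanishes at $\beta$. So $\phi$ is a M\"obius map on the line, and $\phi(v)\ne\phi(-v)$. This is a contradiction.
\end{proof}

\subsection{Birational weights and tensor rank criterion}

\begin{theorem}\label{thm:tri}
Let $\bP$ be a nondegenerate trilinear net. Then $N(\bP)\le2$. Moreover:
\begin{enumerate}
\item If $\bP$ is the twisted net \eqref{eq:twisted}, then $N(\bP)=2$, and $\phi_w$ is birational if and only if $(w_{ijk})$ or $(m_{ij}w_{ijk})$ has rank one.
\item Suppose that $\bP$ is real, is not twisted, and has a real birational weight $\Delta$. Then $\phi_w$ is birational if and only if $(w_{ijk}/\Delta_{ijk})$ has rank one.
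\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that some birational weight has a linear parameter. Then the net has two opposite planar faces. By Lemma~\ref{lem:normal}, every birational weight has a linear parameter. If the net is not twisted, Proposition~\ref{prop:twisted} gives $N(\bP)=1$. If it is twisted, its $u$-faces are not planar, so the linear parameter is $s$ or $t$. Lemma~\ref{lem:same} then gives $N(\bP)\leq2$, and we have exhibited two classes.

Now suppose that $w$ is birational and has no linear parameter. Let $w'$ and $w''$ be birational weights that are not equivalent to $w$. By Proposition~\ref{prop:tripod}, both give the same $\lambda$ relative to $w$, since $\zeta^2=p_2/p_1$ determines $\zeta$. The vector $\lambda$ of $w''$ relative to $w'$ is therefore $(1,1,1)$. By the same proposition, $w'$ and $w''$ are equivalent. Hence $N(\bP)\le2$.

If moreover $\bP$ and $w$ are real, then the $p_i$ are real by Lemma~\ref{lem:normal}. So $p_2/p_1\ne\zeta^2$, and $N(\bP)=1$.
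\end{proof}

Since the nets of \cite{BM} are not twisted, the type of the map need not be prescribed in the criteria given there. Theorem~\ref{thm:tri} also covers the special nets that lie outside those four classes.

\begin{remark}
When $s$ is linear and no $s$-edge lies in both $s$-faces, there is a single formula for the rescaling. Let $\sum c_{jk}\bP_{0jk}=0$ be the relation on the first $s$-face. By Lemma~\ref{lem:bilinear} and \eqref{eq:linear}, the weight is equivalent to
\[
\Delta_{0jk}=c_{jk},\qquad \Delta_{1jk}=c_{jk}\,A_0(\bP_{0jk})/A_1(\bP_{1jk}).
\]
\end{remark}

\section{Deformation of birational maps and examples}\label{sec:deform}

\subsection{Deformation of birational maps}

We return to an arbitrary set $\cA$. Fix affinely independent vertices $a_0,\dots,a_n$ of $Q$, and let $\cW_1\subset\cW$ be defined by $w_{a_0}=\dots=w_{a_n}=1$. Every equivalence class meets $\cW_1$ in a finite nonempty set. Put
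\[
\cB=\{(\bP,w)\in\cF\times\cW_1:\phi_w\text{ is birational}\}.
\]

\begin{theorem}\label{thm:finite}
The projection $\cB\to\cF$ is a finite morphism. In particular:
\begin{enumerate}
\item the nets that admit a birational weight form a Zariski closed subset of $\cF$;
\item $N(\bP)$ is bounded on $\cF$ by a constant depending only on $\cA$;
\item as $\bP$ ranges over a compact subset of $\cF$, its birational weights in $\cW_1$ range over a compact subset of $\cW_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:closed}, $\cB$ is an affine variety, so it suffices to prove that the projection is proper. Take a meromorphic arc $(\bP(\eps),w(\eps))$ in $\cB$ such that $\bP(\eps)$ has a limit in $\cF$. By Lemma~\ref{lem:cells}, the function $\nu(a)=\ord_\eps w_a$ has a single cell. So $\hat\nu$ is affine. It vanishes at $a_0,\dots,a_n$, and hence everywhere. Thus $\nu\ge0$ on $\cA$, with equality at the vertices of $Q$. The arc therefore has a limit in $\cF\times\cW_1$, and this limit lies in the closed set $\cB$.
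\end{proof}

So when a birational patch is deformed through faithful nets, no normalized weight can tend to infinity and no vertex weight can tend to zero.

\subsection{Examples}

\begin{example}[One tensor, in every dimension]
Let $\sigma_{i0},\sigma_{i1}$, for $1\le i\le n$, be linear forms on $\C^{n+1}$. Regard $\bP_a=\sigma_{1a_1}\wedge\dots\wedge\sigma_{na_n}$ as a vector of $\C^{n+1}$, and assume that this multilinear net is faithful. For $n=3$, these nets are hexahedral in the sense of \cite{BM}. We claim that $\phi_w$ is birational if and only if $w$ has rank one.

For $w=1$ we have $\ff=\bigwedge_i(\sigma_{i0}+x_i\sigma_{i1})$. Hence $x_i=-\sigma_{i0}(\ff)/\sigma_{i1}(\ff)$, and the map is birational. Conversely, let $\phi_w$ be birational. It is regular at the corners of $(\PP^1)^n$, hence injective near them. Every two-dimensional face is planar, so it maps birationally onto its plane. By Lemma~\ref{lem:bilinear}(1), $w$ has rank one on every such face, and therefore has rank one.
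\end{example}

\begin{example}[Two tensors, close to the cube]\label{ex:cube}
Let $\eps>0$ be small. Put $\kappa_0=1$, $\kappa_1=(1+\eps)/(1-\eps)$, $m_{00}=m_{01}=m_{10}=1$ and $m_{11}=1+\eps^2$. Define
\[
\bP_{ijk}=\big(1,\ i(1-\eps z_{ijk}),\ j(1+\eps z_{ijk}),\ z_{ijk}\big),\qquad\text{where}\quad\frac{1+\eps z_{ijk}}{1-\eps z_{ijk}}=m_{ij}\kappa_k .
\]
Then $z_{ijk}=k+O(\eps)$, so the net tends to the unit cube and is faithful. It is twisted, because $\bP_{ijk}=(1-\eps z_{ijk})(e_i+m_{ij}\kappa_ke_j')$ with
\[
e_i=\big(\tfrac12,\,i,\,0,\,-\tfrac1{2\eps}\big),\qquad e'_j=\big(\tfrac12,\,0,\,j,\,\tfrac1{2\eps}\big).
\]
By Theorem~\ref{thm:tri}, $\phi_w$ is birational if and only if one of the two tensors $\big(w_{ijk}(1-\eps z_{ijk})\big)$ and $\big(w_{ijk}(1+\eps z_{ijk})\big)$ has rank one. Both classes contain positive weights.
\end{example}

\begin{corollary}
For every $n$, there are faithful real multilinear nets arbitrarily close to the unit cube that have at least $2^{\lfloor n/3\rfloor}$ inequivalent positive birational weights.
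\end{corollary}

\begin{proof}
Take the Cartesian product of the affine control points of $\lfloor n/3\rfloor$ copies of Example~\ref{ex:cube} and of $n-3\lfloor n/3\rfloor$ unit segments. This net is close to the unit cube, so it is faithful. A tensor product of birational weights of the factors defines the product of their maps, which is birational. Different choices of classes give inequivalent weights, as one sees by restricting to the factors.
\end{proof}

For toric patches, even a general net can have more than one class.

\begin{example}[Quadratic triangles]
Let $\cA=\{a\in\Z_{\ge0}^2:a_1+a_2\le2\}$, so that $\dim\cF=18$. For the net $\bP_a=(1,a)$, the coefficients of
\[
(1+x+y)^2\qquad\text{and}\qquad 1+x^2+y^2-2x-2y-2xy
\]
are birational weights in $\cW_1$; compare \cite{GRS}. The first gives a linear map times a common factor. The second gives the conics through $(1,0)$, $(0,1)$ and the point at infinity of the line $x=y$. The product of the three non-vertex weights is invariant under equivalence within $\cW_1$, and it equals $8$ and $-8$ respectively.

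The triples of independent conics through three noncollinear points form an irreducible family of dimension $15$. Its closure contains both of the maps above, the first as a limit in which the three points become collinear. The three non-vertex weights add three parameters, so $\cB$ has dimension at least $18$ at both points. By Theorem~\ref{thm:finite}, the projection to the smooth variety $\cF$ maps every neighborhood of either point onto a neighborhood of $\bP$. Hence every faithful quadratic triangular net has a birational weight, and a general one has $N(\bP)\ge2$.
\end{example}

By Theorem~\ref{thm:tri} and \cite{BM}, a general real trilinear birational map has a net with $N(\bP)=1$. We do not know whether the same holds for the general member of each component of the space of multilinear birational maps when $n\ge4$.

\end{document}
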